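\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{{\bf Evolving wormholes with an exact bulk in the brane-world scenario}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wormholes in the Randall-Sundrum scenario are usually obtained from the effective equations on the brane, which leave the bulk undetermined. In this paper, exact five-dimensional solutions with a smooth vacuum bulk are constructed. We show that two flat or open FRW universes, filled with fluids obeying $|p|<\rho$, can be joined for a finite time by a two-way traversable wormhole whose matter satisfies the dominant energy condition. This is possible at every epoch with $HL>1+\rho/\lambda$, where $L$ is the anti-de Sitter radius and $\lambda$ is the brane tension. For a Schwarzschild-anti-de Sitter bulk, this condition is also necessary. For vacuum ends, we give an explicit solution which satisfies the null energy condition for all times. We also find geodesically complete, permanently traversable wormholes in a closed universe, supported by a canonical scalar field with a nonnegative potential.\\
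\textbf{Keywords}: wormholes, brane-world, bulk geometry, energy conditions
\end{abstract}
\maketitle

\section{Introduction}
A wormhole is a passage between two universes or two distant regions of one universe \cite{Visser}. Since the work of Morris and Thorne \cite{MT}, the central difficulty of the subject has been the null energy condition (NEC). Light which enters a wormhole converges, and light which leaves it diverges. In general relativity (GR), this requires a violation of the NEC \cite{HV,FSW}. The Randall-Sundrum (RS) model \cite{RS} offers a way out, because the effective equations of Shiromizu, Maeda and Sasaki \cite{SMS} contain terms quadratic in the stress tensor and a projection $\xi_{\mu\nu}$ of the bulk Weyl tensor. Bronnikov and Kim \cite{BK} and Lobo \cite{Lobo} have used these equations to find static wormholes without exotic matter. The equations are not closed, however, and choosing $\xi_{\mu\nu}$ on the brane does not show that a regular bulk exists. Explicit bulks have been given by Neves \cite{Neves}, with an exotic bulk fluid, and by Alencar \textit{et al.} \cite{Alencar}, with a bulk scalar field. Barcel\'o and Visser have used negative tensions \cite{BV}. Tomikawa \textit{et al.} have found a wormhole with a regular vacuum bulk in the Dvali-Gabadadze-Porrati model, which has an induced gravity term \cite{TSI}. Antonini and Bariuan have obtained planar wormholes on a brane of subcritical tension in a numerical magnetized bulk \cite{AB}. Maldacena and Milekhin have built a macroscopic RS wormhole by matching approximate solutions with a bulk gauge field \cite{MM}.

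Evolving wormholes have been studied in GR by Roman \cite{Roman} and by Kar and Sahdev \cite{Kar}. Maeda \textit{et al.} have found examples which obey the dominant energy condition (DEC), but their throats are trapped and do not turn converging light into diverging light \cite{MHC}. On the brane, Wong \textit{et al.} have considered inflating wormholes and formulated the conditions for their embedding \cite{Wong}. Parsaei and Riazi have presented evolving wormholes with Friedmann-Robertson-Walker (FRW) asymptotics and a fluid obeying the NEC \cite{PR}. In that work, $\xi_{\mu\nu}$ is read off from a chosen brane metric, and the bulk is not constructed.

The present paper solves the five-dimensional problem for evolving wormholes. We keep a single $Z_2$-symmetric brane with the positive RS tension and put no matter in the bulk. Our main result is that two expanding flat or open FRW branes can be joined by a traversable wormhole obeying the DEC whenever $HL>1+\rho/\lambda$. The ends are exactly FRW, and their equations of state (EoS) are restricted only by $|p|<\rho$. These wormholes are constructed on a finite time interval. We therefore add two families with an infinite future. The first has flat ends and always obeys the NEC. The second is spatially closed, always obeys the DEC and is always traversable. To our knowledge, no exact RS wormhole with a regular vacuum bulk and DEC matter has been given before. The picture of two branes joined through the bulk is older, and appears in Refs.~\cite{Gibbons,Dai}.

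The paper is arranged as follows. Section \ref{s2} collects the basic equations. Solutions with FRW ends are constructed in Sec.~\ref{s3}, and solutions with a scalar field in Sec.~\ref{s4}. Their energy conditions, traversability and limits are established in Sec.~\ref{s5}. The last section contains our conclusions.

\section{Basic formulation of the brane and the wormhole}\label{s2}
The bulk satisfies $R_{AB}=-4g_{AB}/L^2$, and the tension is $\lambda=6/(k_5^2L)$, where $k_5^2$ is the five-dimensional gravitational coupling. We set $L=1$. The spacetime consists of two copies of a bulk region, glued along its timelike boundary. Let $h$ be the induced metric, $n$ an outward normal covector and $K=\nabla n/|n|$ the extrinsic curvature. The junction condition \cite{Israel} gives the matter on the brane as
\begin{equation}\label{israel}
T=\frac{\lambda}{3}Q[K]+\lambda h,\qquad Q[K]\equiv K-({\rm tr}\,K)\,h .
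\end{equation}
The Gauss and Codazzi equations then imply the effective equations of Ref.~\cite{SMS}, with zero cosmological constant, and $\nabla^\mu T_{\mu\nu}=0$. Every smooth timelike boundary in a vacuum bulk is thus an exact solution. The task is to find one which is a wormhole and for which $T$ is not exotic.

The DEC is equivalent to $T(l,m)\geq0$ for all future-directed null vectors $l$ and $m$. The case $l=m$ is the NEC. A perfect fluid with $|p|<\rho$ satisfies the strict inequality. For a spacelike covector $\omega$ on the brane, we have
\begin{equation}\label{wall}
Q[\omega^2](l,m)\geq\tfrac12|\omega|^2\,|l\cdot m| ,
\end{equation}
where $\omega^2=\omega\otimes\omega$. To see this, take $\omega$ along the first axis, and write $l=(1,{\bf l})$ and $m=(1,{\bf m})$ with unit vectors ${\bf l},{\bf m}$. Then Eq.~(\ref{wall}) reduces to $1+l_1m_1-l_2m_2-l_3m_3\geq0$, which is the Cauchy-Schwarz inequality. If $K^\mu_\nu={\rm diag}(K_0,K_1,K_2,K_2)$, Eq.~(\ref{israel}) reads
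\begin{align}
\rho&=\tfrac{\lambda}{3}(K_1+2K_2-3),\nonumber\\
p_r&=\tfrac{\lambda}{3}(3-K_0-2K_2),\label{diag}\\
p_t&=\tfrac{\lambda}{3}(3-K_0-K_1-K_2).\nonumber
\end{align}

All our branes are spherically symmetric, with areal radius $r$. We impose two conditions on a wormhole. First, $r$ must have a nondegenerate minimum on the time slices. This is the flare-out condition of Ref.~\cite{MT}. Second, radial light rays must cross the throat in both directions, converging before the passage and diverging after it. Along a radial ray with affine parameter $\varsigma$ and tangent $l$,
\begin{equation}\label{ray}
\frac{d^2r}{d\varsigma^2}=-\frac r2R_{\mu\nu}l^\mu l^\nu .
\end{equation}
The second condition therefore cannot be met in GR with matter obeying the NEC.

An FRW brane of spatial curvature $k=0$ or $-1$ moves in a Schwarzschild-anti-de Sitter (AdS) bulk \cite{Kraus,Ida}. Its Hubble rate obeys
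\begin{equation}\label{fried}
H^2=\Big(1+\frac\rho\lambda\Big)^2+\frac{B^2}{a^2},\qquad B^2=\frac{\mu}{a^2}-k-a^2 .
\end{equation}
Here $a$ is the scale factor and $\mu$ is the dark radiation parameter. We take $\mu\geq0$ and exclude $k=\mu=0$. Then $B^2$ has one positive zero $a_h$, and for an expanding brane with $\rho\geq0$,
\begin{equation}\label{epoch}
H>1+\frac{\rho}{\lambda}\quad\Longleftrightarrow\quad a<a_h .
\end{equation}
At these epochs the brane lies in the white hole region of the bulk, where
\begin{equation}\label{bulk}
ds^2=-dt^2+B^2dz^2+a^2\big(d\chi^2+S^2d\Omega^2\big).
\end{equation}
Here $\dot a=B>0$, a dot denotes $d/dt$, and $S=\chi$ or $\sinh\chi$ for $k=0$ or $-1$. For $\mu=0$ and $k=-1$, this is pure AdS. A brane moving in the $z$ direction with speed $v$, with the bulk behind it, has $H=B/(a\sqrt{1-v^2})$ and $K_1=K_2=vH$. Equation (\ref{diag}) gives
\begin{equation}\label{speed}
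v=\frac{1+\rho/\lambda}{H}<1 .
\end{equation}

\section{Solutions with FRW ends}\label{s3}
Our strategy is to take two FRW branes which move apart and to connect them by a fold. We first compute the curvature of a general fold and then apply the result to two cases.

\subsection{Shape of the neck}
Let $w(\sigma)$ be a smooth even function which is positive for $|\sigma|<1$, zero for $|\sigma|\geq1$ and nonincreasing for $\sigma>0$. An example is $w\propto\exp[-1/(1-\sigma^2)]$. We define $u(\sigma)=\int_0^\sigma w$ and normalize $w$ by $u(1)=1$. Then
\begin{equation}\label{wprop}
w-\sigma w'\geq w,\qquad 0\leq1-|u|\leq w .
\end{equation}
Let $y$, $s$ and $Z$ be three functions on the bulk with independent differentials, and let $\beta>0$. In the region $Z>0$, we place the brane at
\begin{equation}\label{fold}
y=Z\,u(\sigma),\qquad s=\tfrac12\beta Z\sigma^2,\qquad\sigma\in\mathbb R .
\end{equation}
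This is a smooth embedded surface, since $w$ and $\sigma$ never vanish together. For $|\sigma|\geq1$, it coincides with the two sheets $y=\pm Z$, which are the ends. We call the part $|\sigma|<1$ the neck. The bulk is the region between the sheets, on the side of the neck where $s$ is larger. An outward normal is
\begin{equation}\label{normal}
n=\sigma\,dy-\frac w\beta\,ds-j\,dZ,\qquad j=\sigma u-\tfrac12\sigma^2w .
\end{equation}
On the brane, $dy=u\,dZ+w\,\omega$ and $ds=\beta(\frac12\sigma^2dZ+\sigma\omega)$, where $\omega\equiv Z\,d\sigma$. Differentiating the coefficients in Eq.~(\ref{normal}), with $j'=u-\frac12\sigma^2w'$, gives
\begin{equation}
dy-\frac{w'}{\beta}ds-j'dZ=(w-\sigma w')\,\omega .
\end{equation}
Hence, on vectors tangent to the brane,
\begin{align}
|n|K={}&\sigma\nabla\nabla y-\frac w\beta\nabla\nabla s-j\nabla\nabla Z\nonumber\\
&+\frac{w-\sigma w'}{Z}\,\omega^2 .\label{Kfold}
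\end{align}
The last term has the stress tensor of a domain wall with positive tension, and it is large when the sheets are close.

\subsection{Wormholes with general FRW ends}\label{s3b}
Consider two expanding FRW branes with the same $k$ and $\mu$, carrying smooth fluids with $|p_\pm|<\rho_\pm$. The two fluids may differ. Choose any $a_0<a_h$ and put $t=0$ at $a=a_0$. Translations and reflections of $z$ are isometries of Eq.~(\ref{bulk}). We can therefore place the branes at $z=z_\pm(t)$, with
\begin{equation}
z_\pm(0)=0,\qquad B\dot z_\pm=\pm v_\pm ,
\end{equation}
where $v_\pm$ are given by Eq.~(\ref{speed}). In Eq.~(\ref{fold}), we take
\begin{gather}
y=z-\tfrac12(z_++z_-),\qquad Z=\tfrac12(z_+-z_-),\nonumber\\
s=\chi-\chi_0-\tfrac12At^2 ,\label{choice}
\end{gather}
with positive constants $A$ and $\chi_0$. The sphere $\chi=\chi_0$ is required to be inside the apparent horizon of both branes at $t=0$,
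\begin{equation}\label{sub}
H_\pm\,a_0\,S(\chi_0)<S'(\chi_0).
\end{equation}
This always holds for small $\chi_0$. The induced metric is
\begin{align}
ds^2={}&-dt^2+(\bar v\,dt+Bw\,\omega)^2\nonumber\\
&+a^2(\zeta\,dt+\beta\sigma\,\omega)^2+a^2S^2d\Omega^2 ,\label{metric}
\end{align}
where $\chi=\chi_0+\frac12At^2+\frac12\beta Z\sigma^2$ and
\begin{equation}
\bar v=\frac{1+u}{2}v_+-\frac{1-u}{2}v_-,\qquad \zeta=At+\tfrac12\beta\dot Z\sigma^2 .
\end{equation}
Note that $|\bar v|\leq\max v_\pm<1$. It is useful to regard $b=At$ as an independent parameter. We fix $\beta$, $t_1$ and $b_1$ so small that $a<a_h$ and $\bar v^2+a^2\zeta^2<1$ on the compact set
\begin{equation}\label{compact}
|\sigma|\leq1,\qquad0\leq t\leq t_1,\qquad0\leq b\leq b_1 .
\end{equation}
On this set, the coefficients of the radial metric in the coframe $(dt,\omega)$ are smooth, with $h_{tt}<0<h_{\omega\omega}$. So the brane is timelike, and there are positive constants $C_2,C_3$, independent of $A$, such that
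\begin{equation}\label{bounds}
-C_2\leq|dt|^2<0,\qquad|\omega|^2\geq2C_3 .
\end{equation}

The solution is taken on an interval $0<t<t_*$. The constants $A$ and $t_*$ will be fixed in Sec.~\ref{s5a}. Its slices have topology $\mathbb R\times S^2$, and for $|\sigma|\geq1$ they are the homogeneous slices of the two given universes. The bulk is a subset of the metric (\ref{bulk}) with bounded curvature. As $t\to0$, the ends touch and the stress in the neck diverges. For $t>0$, everything is smooth.

As an example, consider the flat background of Ref.~\cite{PR} with vanishing Ricci scalar,
\begin{equation}\label{PRfluid}
p=\frac\rho3\,\frac{1-\rho/\lambda}{1+\rho/\lambda},\qquad\rho=-\lambda+\sqrt{\lambda^2+\frac{C}{a^4}} ,
\end{equation}
with $C>0$. It has $|p|<\rho$ and $H^2=(\mu+C/\lambda^2)/a^4$. The construction applies to it at every epoch with $a^4<\mu$.

\subsection{Wormholes with vacuum ends}\label{s3c}
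For empty ends, the fold can be continued to the infinite future. We write AdS as
\begin{gather}
r^2=X_0^2+X_1^2-y^2-1,\nonumber\\
ds^2=-dX_0^2-dX_1^2+dy^2+dr^2+r^2d\Omega^2 .
\end{gather}
For $0<\alpha<1$, we take $Z=\alpha-X_0$, $s=X_1-1-\alpha Z$ and $\beta=\alpha^2$. The brane is then
\begin{equation}\label{cone}
X_0=\alpha-Z,\qquad X_1=1+\gamma Z,\qquad y=uZ ,
\end{equation}
with $\gamma=\alpha+\frac12\alpha^2\sigma^2$ and $0<Z<\infty$. The ends lie on $X_0\pm y=\alpha$, which are flat RS branes. Their slices $Z={\rm const}$ are those of the Milne universe, with $a^2=1-\alpha^2+2\alpha Z$ and $X_1=a\cosh\chi$.

With $E=1+\gamma^2-u^2$, one finds
\begin{gather}
r^2=\alpha^2+2(\gamma-\alpha)Z+EZ^2,\nonumber\\
h_{ZZ}=\frac{(\gamma-\alpha)^2-E\alpha^2}{r^2}.\label{hZZ}
\end{gather}
In the neck, $(\gamma-\alpha)^2\leq\alpha^4/4$ and $E\geq\alpha^2$. Thus $r>0$ and $h_{ZZ}<0$, and the brane is smooth and timelike for all $Z>0$. The radius at $\sigma=0$ is $[\alpha^2+(1+\alpha^2)Z^2]^{1/2}$. The bulk reaches the conformal boundary at late times, as the flat RS bulk does when continued past its horizon.

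A linear function $f$ of $X_0,X_1,y$ obeys $\nabla\nabla f=fg$, and $|df|^2-f^2$ is its constant flat norm. Equation (\ref{Kfold}) becomes
\begin{equation}\label{Kcone}
K=K_2h+\frac{w-\sigma w'}{Z|n|}\,\omega^2,\qquad K_2=\frac{P}{|n|},
\end{equation}
where
\begin{gather}
P=\alpha j-(1+\alpha^2)\frac{w}{\alpha^2},\nonumber\\
|n|^2=P^2+\sigma^2-\frac{w^2}{\alpha^4}-\Big(j-\frac w\alpha\Big)^2 .\label{Pn}
\end{gather}
Both $K_2$ and $|n|$ are independent of $Z$. In the ends, $K=h$ and $T=0$.

\section{Solutions with a scalar field}\label{s4}
Now we look for wormholes whose matter has a Lagrangian. We slice AdS by three-dimensional de Sitter spaces, as was done for bubble bulks in Refs.~\cite{ISO,TSI},
\begin{equation}
ds^2=\frac{dW^2}{1+W^2}+(1+W^2)d\psi^2+W^2ds_3^2 ,
\end{equation}
where $ds_3^2=-d\eta^2+\cosh^2\!\eta\,d\Omega^2$. The bulk is the interior of a simple closed curve in the hyperbolic half-plane $W>0$, times the de Sitter factor. It has compact slices, no singularity and no conformal boundary at finite $\eta$. If $x$ is arc length along the curve, the brane metric is
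\begin{equation}\label{closed}
ds^2=dx^2+W(x)^2\big(-d\eta^2+\cosh^2\!\eta\,d\Omega^2\big).
\end{equation}
Its slices are $S^1\times S^2$, that is, a closed universe with one handle.

Here $K_0=K_2=\kappa$, where $\kappa$ is the normal derivative of $\ln W$. We prescribe $\kappa$ as a function of $W$. With primes denoting $d/dx$, the curve obeys
\begin{equation}\label{curve}
W'^2=1+W^2-W^2\kappa^2,\qquad\psi'=-\frac{W\kappa}{1+W^2},
\end{equation}
and the Codazzi equation gives $K_1=d(W\kappa)/dW$. By Eq.~(\ref{diag}), $p_t=-\rho$. This is the stress tensor of a canonical scalar field $\Phi(x)$, for which $\rho=\frac12\Phi'^2+V$ and $p_r=\frac12\Phi'^2-V$. We obtain
\begin{equation}\label{scalar}
\Phi'^2=\frac\lambda3W\frac{d\kappa}{dW},\qquad V=\frac{\lambda}{6W^5}\frac{d}{dW}\big[W^6(\kappa-1)\big].
\end{equation}
If $d\kappa/dW>0$, then $\Phi$ is an axion-like angular field which winds once around the handle, and $V$ is a smooth periodic function of $\Phi$. Since $\Phi'\neq0$, the conservation of $T$ is equivalent to the Klein-Gordon equation.

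\subsection{A solution in closed form}
Take a geodesic circle of radius $\varepsilon$, centered at $W=\sinh d$, with $d>\varepsilon$. Then $x=\varphi\sinh\varepsilon$, where $\varphi$ is the polar angle, and
\begin{gather}
W=\sinh d\cosh\varepsilon-\cosh d\sinh\varepsilon\cos\varphi ,\nonumber\\
\kappa=\partial_\varepsilon\ln W=\coth\varepsilon-\frac{\sinh d}{W\sinh\varepsilon}.
\end{gather}
So $W$ varies between $W_\pm=\sinh(d\pm\varepsilon)$. Equation (\ref{scalar}) is integrated by a Jacobi function,
\begin{gather}
W=W_+\,{\rm dn}^2\Big(\frac\Phi F\,\Big|\,1-\frac{W_-}{W_+}\Big),\nonumber\\
V=\frac{\lambda}{\sinh\varepsilon}\Big(e^{-\varepsilon}-\frac{5\sinh d}{6W}\Big),
\end{gather}
where $F^2=4\lambda\sinh\varepsilon\sinh d/(3W_+)$. The potential is positive if
\begin{equation}\label{Vpos}
6\sinh(d-\varepsilon)>5e^{\varepsilon}\sinh d .
\end{equation}
For every $d>0$, this holds when $\varepsilon$ is small enough.

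\subsection{Solutions with a narrow throat}
In the previous solution, $W_+/W_-$ is close to one. To make the throat much smaller than the rest of the universe, we start from a free massless field. Setting $V=0$ gives
\begin{equation}\label{massless}
\kappa=1-\frac{W_*^6}{W^6},\qquad W'^2=1+\frac{2W_*^6}{W^4}-\frac{W_*^{12}}{W^{10}} .
\end{equation}
There is one turning point $W_0$, which is simple and satisfies
\begin{equation}\label{ratio}
(W_*/W_0)^6=1+\sqrt{1+W_0^{-2}} .
\end{equation}
Put $\psi=0$ at $W_0$. Along the curve, $\psi$ increases until $W=W_*$ and then decreases. Since $d\psi/dW\sim-1/W$ at large $W$, it returns to zero at some $W_1>W_*$. There the curve would cross its mirror image, so it must be closed earlier.

Let $J$ be a smooth convex function which vanishes for negative argument and has positive derivative for positive argument. We replace $\kappa$ by
\begin{equation}
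\tilde\kappa=\kappa+NJ(W-W_c),\qquad W_*\leq W_c\leq W_1 ,
\end{equation}
with $N>0$. Equation (\ref{scalar}) shows that $\Phi'^2>0$ and $V\geq0$. The function $D=\sqrt{1+W^{-2}}-\kappa$ is positive and decreasing for $W>W_0$. Hence there is exactly one more turning point $W_e$, given by $NJ(W_e-W_c)=D(W_e)$, and it is simple. The value $\psi_e$ of $\psi$ at this point depends continuously on $W_c$.

For $W_c=W_1$, we have $\psi_e<0$. For $W_c=W_*$, convexity of $J$ gives
\begin{equation}
W'^2\geq W^2D(W_e)\frac{W_e-W}{W_e-W_c},\qquad W_c\leq W\leq W_e .
\end{equation}
The length of this last arc is therefore at most $2(W_e-W_c)/(W_c\sqrt{D(W_e)})$, which tends to zero as $N\to\infty$. Since $|\psi'|\leq1$ and $\psi(W_*)>0$, we get $\psi_e>0$ for large $N$. For such $N$, some intermediate $W_c$ gives $\psi_e=0$. The arc from $W_0$ to $W_e$ then has $\psi>0$ in its interior, and together with its mirror image it forms a smooth simple closed curve. The field is free and massless around the throat. By Eq.~(\ref{ratio}), the ratio $W_e/W_0>W_*/W_0$ becomes arbitrarily large as $W_0\to0$.

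\section{Properties of the solutions}\label{s5}
\subsection{Energy conditions}\label{s5a}
We begin with the solutions of Sec.~\ref{s3b}. The ends obey the DEC by assumption, so only the neck has to be checked. Equations (\ref{Kfold}) and (\ref{choice}) give
\begin{equation}\label{split}
|n|K=M+\frac{wA}{\beta}\,dt^2+\frac{w-\sigma w'}{Z}\,\omega^2 ,
\end{equation}
where
\begin{equation}
M=\sigma\nabla\nabla y-\frac w\beta(\nabla\nabla\chi-b\nabla\nabla t)-j\nabla\nabla Z .
\end{equation}
The position of the neck, its normal $n$ and the tensor $M$ depend on $A$ only through $b$, and they are smooth on the set (\ref{compact}). Normalize the null vectors by $l^t=m^t=1$, so that they also range over a compact set. Consider the continuous function
\begin{equation}
G=Q[M](l,m)+3|n|\,l\cdot m .
\end{equation}
At $\sigma=\pm1$, it equals $3|n|/\lambda$ times $T(l,m)$ for the FRW fluids, and so it is strictly positive. By compactness, $G\geq0$ near $\sigma=\pm1$. On the rest of the set, $G$ is bounded and $w$ has a positive lower bound. Therefore
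\begin{equation}
G\geq-C_1w ,
\end{equation}
with $C_1>0$ independent of $A$.

For the other terms in Eq.~(\ref{split}), we use Eqs.~(\ref{wall}), (\ref{wprop}) and (\ref{bounds}), together with $Q[dt^2](l,m)\geq1-C_2|l\cdot m|$. The result is
\begin{equation}\label{dec}
\frac{3|n|}{\lambda}T(l,m)\geq w\Big[\frac A\beta-C_1+\Big(\frac{C_3}{Z}-\frac{C_2A}{\beta}\Big)|l\cdot m|\Big].
\end{equation}
Now choose $A=\beta C_1$. Then choose $t_*\leq t_1$ so small that $At_*\leq b_1$ and $Z(t_*)\leq C_3/(C_1C_2)$. The right-hand side of Eq.~(\ref{dec}) is nonnegative, so \emph{the DEC holds everywhere for $0<t<t_*$}. The outward acceleration $A$ of the neck secures the NEC, and the curvature of the fold makes the energy density dominate the stresses.

For the vacuum ends of Sec.~\ref{s3c}, Eq.~(\ref{Kcone}) gives
\begin{equation}
T(l,l)=\frac{\lambda(w-\sigma w')}{3Z|n|}\,\omega(l)^2\geq0 .
\end{equation}
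So \emph{the NEC holds everywhere and for all times}. Moreover, Eq.~(\ref{wall}) yields
\begin{equation}
T(l,m)\geq\lambda\Big[\frac{w|\omega|^2}{6Z|n|}-(1-K_2)\Big]|l\cdot m| .
\end{equation}
By Eq.~(\ref{Pn}), $K_2$ is a smooth function of $(\sigma,u,w)$ which equals one when $w=0$ and $u={\rm sgn}\,\sigma$. Equation (\ref{wprop}) then implies $1-K_2\leq{\rm const}\times w$. The vectors $\partial_Z$ and $Z^{-1}\partial_\sigma$ remain smooth and independent at $Z=0$, and $\partial_Z$ remains timelike. Hence $|\omega|^2$ has a positive lower bound for small $Z$, and the DEC holds during an initial interval. It does not hold forever. At $\sigma=0$, one has $K_2=-\sqrt{1+\alpha^2}/\alpha$ and $K_1-K_2\propto1/Z$, so $\rho$ eventually becomes negative.

The solutions of Sec.~\ref{s4}, with the condition (\ref{Vpos}) in the first case, contain a canonical scalar field with $V\geq0$. They \emph{obey the DEC at all times}.

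\subsection{Throat and traversability}
For the metric (\ref{metric}), we have $r=aS(\chi)$ and
\begin{equation}
\partial_\sigma r=aS'\beta Z\sigma .
\end{equation}
On every slice, $r$ has a single nondegenerate minimum at $\sigma=0$ and grows without bound in both ends. Since $h_{tt}<0<h_{\omega\omega}$, the radial null directions in the neck are $\omega=q_\pm dt$ with $q_-<0<q_+$. The functions $q_\pm$ are bounded away from zero on the set (\ref{compact}), and $Z/t$ is bounded. So there is a constant $q>0$ such that
\begin{equation}
\Big|\frac{d\sigma}{d\ln t}\Big|=\frac{t\,|q_\pm|}{Z}\geq q
\end{equation}
along radial rays. Every ray which enters the neck at $t<t_*e^{-2/q}$, from either side, reaches the other universe before $t_*$. The interval contains arbitrarily many successive crossing times. Slightly slower timelike curves cross as well.

In the ends, radial rays obey $dr/d\tau=H_\pm r\mp' S'$, where $\tau$ is cosmic time and the sign $\mp'$ is negative for ingoing rays and positive for outgoing rays. After reducing $t_*$ if necessary, the inequality (\ref{sub}) holds at $|\sigma|=1$ throughout the interval. The rays thus converge on entering the neck and diverge on leaving it. Combining this with Sec.~\ref{s5a}, we have our main result.

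\emph{Let two expanding flat or open FRW branes have the same $k$ and $\mu\geq0$ and carry fluids with $|p|<\rho$. At every epoch with $H>1+\rho/\lambda$, there is an exact RS solution with a smooth vacuum bulk in which they are joined, for a finite time, by a two-way traversable wormhole obeying the DEC.}

The same argument applies to the solution (\ref{cone}) at small $Z$, with $Z$ in place of $t$. The slices are spacelike there because $|X_0|<1$. Also $r\,\partial_\sigma r=Z(\alpha^2\sigma X_1-Zuw)$, which gives the flare-out condition for $Z<\alpha^2/w(0)^2$. A ray which has crossed stays in the flat region, because the boundary of that region is timelike. It therefore reaches future null infinity of the other end.

For the metric (\ref{closed}), $r=W\cosh\eta$. At the minimum of $W$, Eq.~(\ref{curve}) gives $\kappa<-1$ and $W''=W(1-\kappa K_1)$. This is positive, because $\rho\geq0$ forces $K_1>0$. So the flare-out condition holds for all $\eta$. Radial rays obey $dx/d\eta=\pm W$ and pass through the throat infinitely often. Along them,
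\begin{equation}
\frac{dr}{d\eta}=r\,(\pm W'+\tanh\eta).
\end{equation}
On each side of the throat there is a point with $\kappa=-1$, where $|W'|=1$. At any time, a ray converges at the first of these points and diverges at the second. In an AdS bulk, the Gauss equation gives, for a radial null vector with unit time component,
\begin{equation}\label{gauss}
R_{\mu\nu}l^\mu l^\nu=2K_2(K_1-K_0).
\end{equation}
This is negative between the two points. By Eq.~(\ref{ray}), each passage contains exactly one sphere of zero expansion, which obeys the strict flare-out condition of Hochberg and Visser \cite{HV}.

Finally, a geodesic of the metric (\ref{closed}) projects to a geodesic of de Sitter space, whose affine parameter advances at a rate proportional to $W^{-2}$. Its speed along the circle is bounded. Since $W$ is bounded above and away from zero, and de Sitter space is complete, \emph{these branes are geodesically complete and permanently traversable}.

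\subsection{Limits of the construction}
The restriction to $H>1+\rho/\lambda$ does not come from our choice of neck. Consider any wormhole whose bulk is a part of the Kruskal extension of Eq.~(\ref{bulk}). Suppose that its ends lie on expanding FRW branes with $\rho\geq0$, which bound the bulk from opposite sides. Let $\mathcal U,\mathcal V$ be Kruskal coordinates, nondecreasing along future-directed causal curves, with $\mathcal U,\mathcal V<0$ in the white hole.

The two branes have $B^2dz/d\tau=\pm a(1+\rho_\pm/\lambda)$, which does not vanish at $a_h$. They therefore leave the white hole through opposite horizons, the first through $\mathcal V=0$ and the second through $\mathcal U=0$. By Eq.~(\ref{fried}), they keep expanding, so neither enters the black hole region. Thus $\mathcal V<0$ on the whole second end, while $\mathcal V\geq0$ on the first end once $a\geq a_h$. The same holds with the ends exchanged. Using Eq.~(\ref{epoch}), we conclude that \emph{no signal which leaves one end when $H\leq1+\rho/\lambda$ can reach the other}, along the brane or through the bulk. Our range of epochs is the largest possible for these bulks.

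In pure AdS, the matter is also restricted. Let $T$ be diagonal and obey the NEC, so that $K_0\leq K_1$ and $K_0\leq K_2$. By Eqs.~(\ref{ray}) and (\ref{gauss}), light can be defocused only where $K_2<0$. There, Eq.~(\ref{diag}) gives
\begin{equation}
p_r\geq\lambda(1-K_2)>\lambda .
\end{equation}
An isotropic fluid with $\rho\geq0$ has $K_2\geq1$, and so it cannot support the throat. In the solutions of Secs.~\ref{s3c} and \ref{s4}, $\xi_{\mu\nu}=0$. The wormhole is held open entirely by the quadratic terms of the effective equations, through anisotropic stresses which exceed the tension.

\section{Concluding remarks}
In this paper, we have constructed evolving RS wormholes together with their bulk. The five-dimensional Einstein equations and the junction conditions hold exactly, and the projected Weyl tensor is that of a known vacuum spacetime.

Two classes of solutions have been presented. In the first, two FRW universes are connected by a smooth fold. It was shown that the matter can satisfy the DEC, for any EoS with $|p|<\rho$ in the ends, including the background (\ref{PRfluid}) of Ref.~\cite{PR}. In a Schwarzschild-AdS bulk, a passage between the two universes is possible precisely at the epochs with $HL>1+\rho/\lambda$. For empty ends, the solution has an infinite future and always satisfies the NEC. In the second class, a canonical scalar field supports an inflating wormhole in a closed universe. These solutions are geodesically complete, satisfy the DEC and never cease to be traversable.

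Some questions remain open. We have not found a bulk for the particular metrics of Ref.~\cite{PR}, whose matter is isotropic everywhere. Our two-ended solutions are shown to obey the DEC only on a finite interval, which may be much shorter than the era $a<a_h$. The matter in their necks is defined by the junction conditions and not by a prescribed EoS, and the scalar potentials are adapted to the solutions. Stability has not been examined. Within these limits, the results show that a vacuum extra dimension can replace exotic matter in the full five-dimensional theory.

\begin{thebibliography}{99}
\bibitem{Visser} M. Visser, \textit{Lorentzian Wormholes: From Einstein to Hawking} (AIP Press, New York, 1995).
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{HV} D. Hochberg and M. Visser, Phys. Rev. D \textbf{58}, 044021 (1998).
\bibitem{FSW} J. L. Friedman, K. Schleich and D. M. Witt, Phys. Rev. Lett. \textbf{71}, 1486 (1993).
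\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
\bibitem{SMS} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D \textbf{62}, 024012 (2000).
\bibitem{BK} K. A. Bronnikov and S.-W. Kim, Phys. Rev. D \textbf{67}, 064027 (2003).
\bibitem{Lobo} F. S. N. Lobo, Phys. Rev. D \textbf{75}, 064027 (2007).
\bibitem{Neves} J. C. S. Neves, arXiv:2412.11947.
\bibitem{Alencar} G. Alencar, T. M. Crispim and F. S. N. Lobo, arXiv:2601.16969.
\bibitem{BV} C. Barcel\'o and M. Visser, arXiv:hep-th/0004022.
\bibitem{TSI} Y. Tomikawa, T. Shiromizu and K. Izumi, arXiv:1409.6816.
\bibitem{AB} S. Antonini and L. G. C. Bariuan, arXiv:2405.18465.
\bibitem{MM} J. Maldacena and A. Milekhin, Phys. Rev. D \textbf{103}, 066007 (2021).
\bibitem{Roman} T. A. Roman, Phys. Rev. D \textbf{47}, 1370 (1993).
\bibitem{Kar} S. Kar and D. Sahdev, Phys. Rev. D \textbf{53}, 722 (1996).
\bibitem{MHC} H. Maeda, T. Harada and B. J. Carr, Phys. Rev. D \textbf{79}, 044034 (2009).
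\bibitem{Wong} K. C. Wong, T. Harko and K. S. Cheng, arXiv:1105.2605.
\bibitem{PR} F. Parsaei and N. Riazi, arXiv:2004.01750.
\bibitem{Gibbons} G. W. Gibbons, Nucl. Phys. B \textbf{514}, 603 (1998).
\bibitem{Dai} D.-C. Dai, D. Minic and D. Stojkovic, Eur. Phys. J. C \textbf{80}, 1103 (2020).
\bibitem{Israel} W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966).
\bibitem{Kraus} P. Kraus, J. High Energy Phys. 12 (1999) 011.
\bibitem{Ida} D. Ida, J. High Energy Phys. 09 (2000) 014.
\bibitem{ISO} D. Ida, T. Shiromizu and H. Ochiai, Phys. Rev. D \textbf{65}, 023504 (2002).
\end{thebibliography}

\end{document}
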